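\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\Oo}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pt}{\mathbb P^3}
\newcommand{\m}{\mathfrak m}
\newcommand{\lext}{\mathcal E\mathit{xt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hd}{hd}
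\DeclareMathOperator{\T}{T}

\title[Irreducibility of moduli spaces of rank 2 sheaves]{Irreducibility of moduli spaces of rank 2 sheaves on $\Pt$ and Chang's gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Gieseker moduli spaces of semistable rank $2$ sheaves on $\Pt$ with $c_2\ge2$ whose third Chern class is $2s$ below the maximum. For $c_1=-1$ and $1\le s\le c_2-2$, that is, throughout Chang's gap and at its lower end, we express the number of irreducible components in terms of the variety of commuting triples of $s\times s$ matrices. We deduce that a moduli space with $s>0$ is irreducible if and only if $c_1=-1$ and $s\le\min\{c_2-3,\sigma\}$, for a single constant $10\le\sigma\le35$. For $c_1=0$ we find all components when $s\le\min\{c_2-3,10\}$, and when $s=1$ and $c_2=3$.
\end{abstract}

\maketitle

\section{Introduction}

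We write $\M(c_1,c_2,c_3)$ for the Gieseker--Maruyama moduli scheme of semistable rank $2$ sheaves on $\Pt$ with the given Chern classes. After a twist, $c_1=e\in\{-1,0\}$. For $c_2=c\ge2$, the nonempty moduli spaces are
\[
\M_s(-1,c)\coloneqq\M(-1,c,c^2-2s),\qquad
\M_s(0,c)\coloneqq\M(0,c,c^2-c+2-2s),
\]
with $s\ge0$; see \cite[Main Theorem (a)]{AJO}. We call $s$ the \emph{defect} of these spaces and of their sheaves.

The spaces of defect zero are irreducible. This is the outcome of work of Hartshorne \cite{H80} and Chang \cite{Ch} on reflexive sheaves, and of Okonek and Spindler \cite{OS} and Schmidt \cite{Sch} on torsion-free sheaves. Chang also found that no stable reflexive sheaf has $e=-1$ and $1\le s\le c-3$. Mir\'o-Roig \cite{MR85,MR87} found further gaps and studied the reflexive sheaves at their ends.

For every $s>0$, Almeida, Jardim and Tikhomirov \cite{AJT} constructed a component, the T-component, by modifying sheaves of defect zero at $s$ points. Lists of components for $c=2$ and $c_3\ge0$ are given in \cite{JMT,AJT}. Almeida, Jardim and Oliveira \cite{AJO} then treated the case $e=-1$, $s=1$: the space $\M_1(-1,c)$ is irreducible for $c\ge4$ and has two components for $c=2,3$. More recently, Almeida, Bignami, Jardim and Ricolfi \cite{ABJR} identified the spaces with $c_1=-1$, $c_2=1$ with relative Quot schemes.

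These results raise the question of which spaces $\M_s(e,c)$ are irreducible, and in particular whether the T-component fills the moduli space everywhere in Chang's gap. We show that it does not, and we identify the other components.

Let $A=\C[x,y,z]$, and let $C_n$ be the variety of commuting triples of $n\times n$ matrices, whose points we regard as $A$-modules of length $n$. Call such a module $Q$ \emph{admissible} if
\[
\dim Q/\m_pQ\le3\quad\text{and}\quad\dim Q/\m_p^2Q\le11\qquad\text{for all }p\in\A^3.
\]
Thus, at each point, $Q$ has either at most two generators, or three generators and a relation with nonzero linear part. Let $\nu(n)$ be the number of irreducible components of $C_n$ that contain an admissible module.

\begin{maintheorem}
Let $c\ge2$ and $e\in\{-1,0\}$.
\begin{enumerate}
\item[(a)] $\M_s(-1,c)$ has exactly $\nu(s)$ irreducible components if $1\le s\le c-3$, and exactly $\nu(s)+1$ if $s=c-2\ge1$.

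\item[(b)] There is an integer $\sigma$, with $10\le\sigma\le35$, such that $\nu(n)=1$ if and only if $n\le\sigma$. Moreover, $\nu(n)\ge1+\lfloor n/36\rfloor$.

\item[(c)] $\M_s(e,c)$ is irreducible if and only if $s=0$, or
\[
e=-1\quad\text{and}\quad 1\le s\le\min\{c-3,\sigma\}.
\]
In the latter case it is generically smooth and rational of dimension $c^2+3c+1+4s$.

\item[(d)] Let $1\le s\le10$. If $c\ge s+4$, then $\M_s(0,c)$ has exactly two irreducible components, of dimensions $c^2+2c+5+4s$ and $c^2+2c+1+4s$. If $c=s+3$, it has these two and exactly one more, of dimension $\max\{8c-3,c^2+11\}$. Finally, $\M_1(0,3)$ has exactly two components, of dimensions $25$ and $21$.
\end{enumerate}
\end{maintheorem}

The case $s=1$ of (a) gives the component counts of \cite[Main Theorem (b), (d)]{AJO}. The case $s=1$ of (d) is their counterpart for even determinant. We do not determine $\sigma$. Item (c) is nevertheless explicit whenever $e=0$, or $c\le13$, or $s\notin[11,35]$, and the undecided cases all depend on this one number. An inequality $\sigma\ge n$ implies that the Hilbert scheme of $n$ points in $\A^3$ is irreducible.

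As in \cite{AJO}, we use the spectrum and the Serre correspondence. We apply them only to sheaves of homological dimension at most one, so that the curves involved are Cohen--Macaulay. The remaining sheaves are kernels of maps onto sheaves of finite length. The resulting relative Quot schemes are cut out by equations that need not be independent, because a plane has only three parameters. The main step is to bend this plane by automorphisms of $\A^3$, after which the equations become independent. Related questions in rank one were studied by Chen and Nollet \cite{CN}.

Section \ref{sec:prelim} gathers the results we quote. Section \ref{sec:hulls} classifies the sheaves of homological dimension at most one and small defect, and Section \ref{sec:quot} deals with their quotients of finite length. Items (a), (b) and (c) are proved in Section \ref{sec:odd}, and item (d) in Section \ref{sec:even}. Section \ref{sec:one} applies the same methods to $c_2=1$.

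\medskip
\noindent\textbf{Notation}: The ground field is $\C$. We put $\Oo=\Oo_{\Pt}$, $\m=(x,y,z)\subset A$ and $a_+=\max\{a,0\}$. A \emph{curve} is a locally Cohen--Macaulay subscheme of $\Pt$ of pure dimension one, ACM means arithmetically Cohen--Macaulay, and $\hd$ is homological dimension. For a finitely generated $A$-module $B$, the scheme $\Quot(B,n)$ parametrizes its quotients of length $n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hulls and their spectra}

Let $\E$ be a semistable rank $2$ sheaf with $c_1=e$ and $c_2=c>0$. Its \emph{hull} $\G$ is the preimage in $\E^{\vee\vee}$ of the maximal zero-dimensional subsheaf of $\E^{\vee\vee}/\E$. It is the unique torsion-free sheaf with $\hd\le1$ that contains $\E$ with finite colength. We denote this colength by $\ell(\E)$.

If $\E$ has defect $s$, then $\G$ has the same $c_1,c_2$ and defect $s-\ell(\E)$. The hull is $\mu$-semistable, and $\mu$-stable if $e=-1$. Intersecting rank one subsheaves with $\E$ and using semistability, we obtain
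\begin{equation}\label{eq:noline}
H^0(\G)=0,\qquad\text{and for $c\ge3$, $\G$ contains no ideal sheaf $\I_L$ of a line.}
\end{equation}
For $l\le-1$ we have $h^1(\E(l))=\ell(\E)+h^1(\G(l))$, and the last term vanishes for $l\ll0$. Hence $\ell(\E)=\min_{l\le-1}h^1(\E(l))$ is upper semicontinuous in flat families.

\begin{theorem}\label{thm:spectrum}
For every hull $\G$ there are integers $j_1,\dots,j_c$, the negatives of the entries of its spectrum, such that:
\begin{enumerate}
\item[(a)] $h^1(\G(l))=\sum(l+2-j_i)_+$ for $l\le-1$, and $h^2(\G(l))=\sum(j_i-l-2)_+$ for $l\ge-2$;
\item[(b)] $c_3(\G)=2\sum j_i+ec$;
\item[(c)] if $j\ge2$ occurs among the $j_i$, then so do $1,\dots,j-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{OS} and \cite[Theorem 1, Propositions 6--8]{Al}. Items (a) and (c) use only the generic splitting type, which is $(e,0)$ by the Grauert--M\"ulich theorem. The number of entries and (b) follow from (a) and Riemann--Roch at $l=-1,-2$.
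\end{proof}

For $l\ge-2$, Riemann--Roch now gives
\begin{equation}\label{eq:RR}
h^0(\G(l))\ge\chi(\G(l))-h^2(\G(l))=\chi(\Oo(l))+\chi(\Oo(l+e))-\sum(l+2-j_i)_+ .
\end{equation}

\subsection{Curves of large genus}

\begin{theorem}\label{thm:curves}
Let $Y$ be a non-planar curve of degree $d\ge3$ and genus $g$.
\begin{enumerate}
\item[(a)] $g\le\binom{d-2}2$, and equality implies that $Y$ is ACM.
\item[(b)] If $d\ge5$ and $g>\binom{d-3}2$, then $Y$ is ACM or contains a plane curve of degree $d-1$.
\item[(c)] If $(d,g)=(4,0)$, then $H^1(\I_Y(-2))=0$, and $Y$ contains a plane cubic or is a specialization of smooth rational quartics.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (a) and the vanishing in (c) are in \cite{H94,MDP}. By \cite{No}, a curve as in (b) is ACM or extremal; see also \cite[Section 2.3]{H01}. The curves of degree $4$ and genus $0$ form two components, that of the rational quartics and that of the extremal curves; see \cite{NS}. Finally, a non-ACM extremal curve of degree $d\ge4$ contains a plane curve of degree $d-1$; see \cite[Proposition 5.10]{Na}.
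\end{proof}

The ACM curves arising here are easily described. A non-planar ACM curve has $h$-vector $(1,2,h_2,\dots,h_r)$ with positive entries of sum $d$, and $g=\sum_{i\ge2}(i-1)h_i$. By Macaulay's bound, $h_2=1$ forces all later entries to be $1$. So either the $h$-vector is $(1,2,1,\dots,1)$ and $g=\binom{d-2}2$, or it is $(1,2,2,1,\dots,1)$ and $g=\binom{d-3}2+1$, or $g\le\binom{d-3}2$.

Let $H_1(d)$ and $H_2(d)$ be the families of curves of the first two kinds. Comparing Betti numbers with the lexicographic ideal $(x^2,xy^a,y^{d-a})$, we see that $Y\in H_a(d)$ has a possibly non-minimal resolution
\begin{equation}\label{eq:acm}
0\to\Oo(-a-2)\oplus\Oo(a-d-1)\to\Oo(-2)\oplus\Oo(-a-1)\oplus\Oo(a-d)\to\I_Y\to0 .
\end{equation}
Both families contain reduced curves. They are irreducible by \cite{El}, and the dimension formula of that paper, applied to \eqref{eq:acm}, gives
\begin{equation}\label{eq:dimH}
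\dim H_1(d)=\max\{4d,\tbinom{d+1}2+5\},\qquad\dim H_2(d)=\max\{4d,\tbinom d2+8\}.
\end{equation}
If $Y\in H_1(d)$ and $d\ge5$, the two quadrics in \eqref{eq:acm} have a linear syzygy, hence a common linear factor. Therefore $Y$ contains a plane curve of degree $d-1$.

\subsection{Known families}

\begin{theorem}\label{thm:known}
Let $c\ge2$.
\begin{enumerate}
\item[(a)] $\M_0(e,c)$ is irreducible. We have $\dim\M_0(0,3)=21$ and $\dim\M_0(0,c)=c^2+2c+5$ for $c\ge4$.
\item[(b)] $\M_0(-1,c)$ is the Grassmann bundle of pairs consisting of a plane $V$ and a pencil in $H^0(\Oo_V(c))=\Ext^1(\Oo_V(-c),\Oo(-1))$. A pair corresponds to the associated extension of $\Oo_V(-c)$ by $\Oo(-1)^{2}$. This space is fine and has dimension $c^2+3c+1$.
\item[(c)] For $s>0$, there is a generically smooth irreducible component $\T_s(e,c)\subset\M_s(e,c)$ of dimension $\dim\M_0(e,c)+4s$. Its general point is the kernel of a map from a reflexive sheaf of defect zero onto the structure sheaf of $s$ distinct points. It is rational if $e=-1$. The same construction gives a component of $\M(0,1,-2s)$.
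\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b) see \cite[Theorem 1.1 and Section 4]{Sch}. Item (c) is \cite[Theorems 9 and 13]{AJT}, in the form given in \cite[Section 2.3]{AJO}.
\end{proof}

\subsection{Commuting triples}\label{sec:triples}

The closure in $C_n$ of the modules supported at $n$ distinct points is the \emph{principal component}. It has dimension $n^2+2n$, and its points are called \emph{smoothable}.

The scheme $\Quot(A^r,n)$ is the quotient by a free $\GL_n$-action of the open subset of $C_n\times(\C^n)^r$ where the $r$ vectors generate. Its components therefore correspond to the components $\Gamma\subset C_n$ that contain a module with $r$ generators, and they have dimension $\dim\Gamma+rn-n^2$; see \cite[Section 3]{JS}.

\begin{theorem}\label{thm:sivic}
The variety $C_n$ is irreducible for $n\le10$. For $1\le n\le6$, the nilpotent triples form an irreducible variety, of dimension $n^2+n-2$.
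\end{theorem}

\begin{proof}
See \cite{Si12} and \cite{NgS}, respectively.
\end{proof}

\section{Hulls with large \texorpdfstring{$c_3$}{c3}}\label{sec:hulls}

Throughout this section, $\G$ is a hull with $c_1=e$, $c_2=c\ge3$ and defect $t$. We do not assume $t\ge0$.

\subsection{Existence of global sections}

\begin{lemma}\label{lem:sections}
If $e=-1$ and $t\le c-2$, then $h^0(\G(1))\ge1$. If $e=0$ and $t\le\max\{1,c-3\}$, then $h^0(\G(1))\ge2$.
\end{lemma}

\begin{proof}
Put $\omega=\sum(3-j_i)_+$ and $m=\#\{i:j_i\le2\}$. By \eqref{eq:RR}, it suffices to show that $\omega\le4$ if $e=-1$, and $\omega\le6$ if $e=0$. By Theorem \ref{thm:spectrum}(c), the entries $j_i\ge3$, in increasing order, are at most $3,4,5,\dots$. Hence
\begin{equation}\label{eq:sum}
\sum j_i\le3c-\omega+\binom{c-m}2 .
\end{equation}
If $m<c$, both $1$ and $2$ occur. So $m\le2$ forces $\omega=3$, and we may assume $m\ge3$.

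For $e=-1$ we have $\sum j_i=\binom{c+1}2-t$. If $\omega\ge5$, then \eqref{eq:sum} gives $t\ge c-1$, a contradiction.

For $e=0$ we have $\sum j_i=\binom c2+1-t$. Suppose $\omega\ge7$. If $m\ge4$, then $c\ge4$ and \eqref{eq:sum} gives $t\ge c-2$. If $m=c=3$, it gives $t\ge2$. Both contradict the hypothesis. Thus $m=3<c$, and the entries $j_i\le2$ are $2,1,-k$ with $k=\omega-6\ge1$.

Then $h^1(\G(-k-1))=1$ and $h^1(\G(-k))=2$. A generator of $H^1(\G(-k-1))$ is therefore killed by two independent linear forms, which define a line $L$. Since $H^0(\G(1-k))=0$, the Koszul resolution of $\I_L$ embeds $\Ext^1(\I_L,\G(-k-1))$ in $H^1(\G(-k))^{2}$. So the generator has zero image in this Ext group, and comes from a non-split extension
\[
0\to\G\to\G'\to\Oo_L(k+1)\to0 .
\]

The sheaf $\G'$ is torsion-free. Otherwise, its quotient by the torsion would be an extension of a sheaf of finite length by $\G$. Such an extension splits because $\hd\G\le1$, and this would give a retraction $\G'\to\G$.

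By \eqref{eq:RR}, $\chi(\G)-h^2(\G)=-k-1$. As $h^2(\G')=h^2(\G)$ and $\chi(\G')=\chi(\G)+k+2$, the sheaf $\G'$ has a nonzero section. This section embeds $\I_L$ in $\G$, contrary to \eqref{eq:noline}.
\end{proof}

A nonzero section of $\G(1)$ is \emph{saturated} if its cokernel is torsion-free. It then gives
\begin{equation}\label{eq:serre}
0\to\Oo(-1)\to\G\to\I_Y(1+e)\to0,\qquad\deg Y=c+1+e,\quad g(Y)=\binom{c-1}2-t .
\end{equation}
Here $Y$ is a curve in our sense, since $\lext^2(\I_Y(1+e),\Oo)\subset\lext^2(\G,\Oo)=0$. If a section is not saturated, the saturation of its image in $\G$ has $c_1=0$. In that case $e=0$, and the section is $\lambda u$ for a linear form $\lambda$ and some $u\in H^0(\G^{\vee\vee})$.

\subsection{Four types of hulls}

For $p\in\Pt$, choose coordinates $x,y,z,w$ with $p=\{x=y=z=0\}$. Let $\F_p$ be the kernel of $(x,y,z)\colon\Oo^3\to\Oo(1)$. It is stable and reflexive, and the Koszul complex gives
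\[
0\to\Oo(-2)\xrightarrow{(x,y,z)}\Oo(-1)^3\to\F_p\to0 .
\]
Hence $H^1(\F_p(l))=H^2(\F_p(l))=0$ for $l\ge-1$, and
\[
\Ext^1(\I_p(1-c),\F_p)\simeq\Ext^2(\Oo_p,\F_p)\simeq\Ext^1(\F_p,\Oo_p)^*\simeq\C .
\]
So there is, up to isomorphism, one non-split extension of $\I_p(1-c)$ by $\F_p$. In any coordinates as above it is
\[
\B_p=\ker\{(x,y,z,-w^c)\colon\Oo^3\oplus\Oo(1-c)\to\Oo(1)\}.
\]

\begin{definition}
Put $b=c-e$. A hull is of \emph{type I, II or III} if it is the cokernel of a map $\alpha\colon\Oo(-b)\to\B$, where respectively
\[
e=-1,\ \B=\Oo(-1)^2\oplus\Oo(-c);\qquad e=0,\ \B=\F_p\oplus\Oo(1-c);\qquad e=0,\ \B=\B_p ,
\]
and the last component of $\alpha$ is a nonzero linear form. We denote by $V$ the plane defined by this form; in type III it contains $p$. A hull is of \emph{type IV} if it has a resolution
\[
0\to\Oo(-3)\oplus\Oo(1-b)\to\Oo(-1)\oplus\Oo(e-1)\oplus\Oo(-2)\oplus\Oo(2-b)\to\G\to0 .
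\]
\end{definition}

Computing Chern classes, the defects of the four types are $0$, $0$, $1$ and $b-3$.

\begin{lemma}\label{lem:planar}
If $e=0$ and the curve $Y$ in \eqref{eq:serre} contains a plane curve of degree $c$, then $\G$ is of type II or III.
\end{lemma}

\begin{proof}
The curve $Y$ has degree $c+1$, and it is non-planar because $H^0(\G)=0$. Its residual with respect to the plane $V$ of the subcurve is thus a line $L$, and
\[
0\to\I_L(-1)\to\I_Y\to\I_{Z/V}(-c)\to0
\]
for a finite scheme $Z\subset V$. The kernel $\F$ of $\G\to\I_{Z/V}(1-c)$ is an extension of $\I_L$ by $\Oo(-1)$. Hence it is the cokernel of a map $\Oo(-2)\to\Oo(-1)^3$, two of whose entries define $L$. By \eqref{eq:noline} the extension does not split, so the three entries are independent and $\F\simeq\F_p$ for some $p$.

Since $\lext^2(\G,\Oo)=0$, the sheaf $\lext^1(\F_p,\Oo)\simeq\Oo_p$ surjects onto $\lext^2(\I_{Z/V}(1-c),\Oo)\simeq\lext^3(\Oo_Z,\Oo)$. So $Z$ is empty or is the reduced point $p$. Pulling $\G$ back along $\I_Z(1-c)\to\I_{Z/V}(1-c)$ gives
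\[
0\to\F_p\to\B\to\I_Z(1-c)\to0,\qquad0\to\Oo(-c)\to\B\to\G\to0 .
\]
If $Z$ is empty, the first sequence splits. If $Z=\{p\}$ it does not, because $\hd\B\le1$ and $\hd\I_p=2$.
\end{proof}

\begin{lemma}\label{lem:unsat}
Let $e=0$ and $t\le\max\{1,c-3\}$, and suppose that $\G(1)$ has no saturated section. If $c\ge4$, then $\G$ is of type IV. If $c=3$, then $t=1$, and such hulls depend on at most $15$ parameters.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sections} there are independent sections $\lambda_1u_1$ and $\lambda_2u_2$ of $\G(1)$. By \eqref{eq:noline}, $u_1$ and $u_2$ are not proportional. By $\mu$-semistability they define an injection $\Oo^2\to\G^{\vee\vee}$. This is an isomorphism, as both sheaves are reflexive with $c_1=0$.

The sum of our two sections is also a decomposable tensor, so we may take $\lambda_1=\lambda_2=\lambda$. Using \eqref{eq:noline} again, we get $H^0(\G(1))=\lambda\cdot\C^2$.

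Put $V=\{\lambda=0\}$ and $\N=\G/\lambda\Oo(-1)^2\subset\Oo_V^2$. The quotient $\Oo_V^2/\N=\Oo^2/\G$ is pure of dimension one. Hence $\N$ is a rank $2$ bundle on $V$, and
\[
H^0(\N(1))=0,\qquad c_1(\N)=-c,\qquad c_2(\N)=c-1+t ,
\]
where the last equality follows from $\chi(\N)=\chi(\G)$.

Let $c\ge4$. Then $c_2(\N)\le2(c-2)\le c^2/4$, so $\N$ is not $\mu$-stable by Schwarzenberger's inequality. The least $k$ with $H^0(\N(k))\ne0$ thus satisfies $2\le k\le c/2$. A nonzero section of $\N(k)$ has finitely many zeros, so
\[
0\le c_2(\N(k))=c_2(\N)-k(c-k)\le2(c-2)-k(c-k)\le0 .
\]
Therefore $k=2$, the section vanishes nowhere, and $\N\simeq\Oo_V(-2)\oplus\Oo_V(2-c)$. The horseshoe lemma gives a resolution of type IV.

Let $c=3$. Then $\N(1)$ is stable with $c_1=-1$ and $c_2=t\le1$. So $t=1$ and $\N\simeq\Omega_V$. Now $\G$ is determined by $V$ and a pencil in the $8$-dimensional space $H^0(T_V)$, which gives $3+12$ parameters.
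\end{proof}

\begin{theorem}\label{thm:class}
If $e=-1$, $c\ge3$ and $t\le c-2$, then $\G$ is of type I or IV. If $e=0$, $c\ge4$ and $t\le c-3$, then $\G$ is of type II, III or IV.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:sections} and \ref{lem:unsat} we may assume that a sequence \eqref{eq:serre} exists.

If $e=-1$, then $g(Y)\ge\binom{c-2}2$. By Theorem \ref{thm:curves}(a), $Y$ is planar or lies in $H_1(c)$. The horseshoe lemma gives type I or type IV, respectively.

If $e=0$, then $Y$ is non-planar of degree $d=c+1\ge5$, and $g(Y)>\binom{d-3}2$. By Theorem \ref{thm:curves}(b) and the discussion after it, $Y$ lies in $H_2(d)$ or contains a plane curve of degree $c$. The first case gives type IV, and the second is Lemma \ref{lem:planar}.
\end{proof}

\begin{proposition}\label{prop:dim}
Assume $c\ge3$, and $c\ge4$ for type IV with $e=0$. Each of types III and IV forms an irreducible family whose general member is $\mu$-stable and reflexive. The numbers of moduli are
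\[
\text{III}:\ c^2+2c+5,\qquad
\text{IV}:\ \begin{cases}\max\{8c-5,\,c^2+c+6\},&e=-1,\\ \max\{8c-3,\,c^2+11\},&e=0.\end{cases}
\]
\end{proposition}

\begin{proof}
Irreducibility is clear from the definitions. By \cite[Theorem 4.1]{H80}, a reduced curve $Y$ and a section of $\omega_Y(2-e)$ that generates outside a finite set give an extension \eqref{eq:serre} with reflexive middle term. If $Y$ is non-planar, this sheaf has no sections and so is $\mu$-stable. For type III, take the disjoint union of a smooth plane curve of degree $c$ and a line; then $t=1$ and Lemma \ref{lem:planar} applies. For type IV, take a reduced curve in $H_{2+e}(c+1+e)$; the dual of \eqref{eq:acm} shows that $\omega_Y(2-e)$ is globally generated.

A sheaf of type III is an extension of $\I_{p/V}(1-c)$ by $\F_p$, and $\F_p(1)$ is the subsheaf generated by $H^0(\G(1))$. So $\G$ determines the flag $(p,V)$, and the extension class up to a scalar. From $0\to\Oo(-c)\to\I_p(1-c)\to\I_{p/V}(1-c)\to0$ we get
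\[
\dim\Ext^1(\I_{p/V}(1-c),\F_p)=h^0(\F_p(c))-h^0(\F_p(c-1))+1=c^2+2c+1 ,
\]
and a general class gives type III. The flag contributes $5$ parameters.

For type IV we count the sequences \eqref{eq:serre}. The extension classes form the space $H^1(\Oo_Y(e-2))^*$, and $h^0(\G(1))=2+e$. With $d=\deg Y$ and $g=g(Y)$, the number of moduli is
\[
\dim H_{2+e}(d)+\bigl((2-e)d+g-1\bigr)-(2+e).
\]
Substituting \eqref{eq:dimH} gives the result.
\end{proof}

\section{Quotients of finite length}\label{sec:quot}

\subsection{Bending the plane}\label{sec:bend}

We restrict types I, II and III to the chart $w=1$, with $p$ at the origin. Let $F$ be the kernel of $(x,y,z)\colon A^3\to\m$. It is generated by the three Koszul syzygies, and $F\simeq A^3/A(x,y,z)$. The sheaf $\B$ and its last component become an exact sequence
\[
0\to K\to B\xrightarrow{\ \pi\ }I\to0
\]
as in the table below. Let $K_{<b}$ be the space of combinations of the standard generators of $K$ with coefficients of degree less than $b$. Then $U$ is the affine space of all $\alpha\in H^0(\B(b))$ whose last component has the form $z-aw$.
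\[
\begin{array}{c|ccc|l}
&K&B&I&U\\ \hline
\text{I}&A^2&A^2\oplus A&A&\{(k,z-a):k\in K_{<b},\ a\in\C\}\\
\text{II}&F&F\oplus A&A&\{(k,z-a):k\in K_{<b},\ a\in\C\}\\
\text{III}&F&A^3&\m&(0,0,1)+K_{<b}\quad(\text{here }a=0)
\end{array}
\]
The quotients of length $n$ of the modules $B/A\alpha$ are parametrized by
\[
W_n=\{(\alpha,q)\in U\times\Quot(B,n):q(\alpha)=0\}.
\]
Let $\Quot^\circ(B,n)$ be the set of those $q$ for which the ideal $\pi(\ker q)$ contains an element $z-\psi$ with $\psi\in\C[x,y]$.

\begin{proposition}\label{prop:bend}
Let $1\le n\le b$. Then $\Quot^\circ(B,n)$ is open, and its irreducible components are in bijection with those of $W_n$. A component of dimension $\delta$ corresponds to one of dimension $\delta+\dim U-n$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the space of $\phi\in\C[x,y]$ of degree at most $n$ with $\phi(0,0)=0$. Write $\phi=x\phi_1+y\phi_2$, with $\phi_1,\phi_2$ depending linearly on $\phi$. Let $\tau_\phi$ be the automorphism of $A$ that fixes $x,y$ and sends $z$ to $z-\phi$.

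We lift $\tau_\phi$ to a semilinear automorphism of $B$ that commutes with $\pi$. In type I it acts on each coordinate. In type III it fixes the basis vectors $e_1,e_2$ and sends $e_3$ to $e_3-\phi_1e_1-\phi_2e_2$. This action preserves $F$, and so also gives the lift in type II. The substitution $q\mapsto q\circ\tau_\phi$ identifies
\[
W'=\{(\phi,\alpha,q)\in\Phi\times U\times\Quot(B,n):q(\tau_\phi\alpha)=0\}
\]
with $\Phi\times W_n$. We study the projection $W'\to\Quot(B,n)$.

We shall use twice the following fact: a module of length at most $n$ over a polynomial ring is spanned by the products of any set of generators with the monomials of degree less than $n$.

Fix $q\colon B\to Q$. Put $Q'=q(K)$ and $J=\pi(\ker q)$, so that $Q/Q'=I/J$. Consider
\[
\Theta\colon\Phi\times U\to Q,\qquad(\phi,\alpha)\mapsto q(\tau_\phi\alpha).
\]
As coordinates on the source we take $k\in K_{<b}$ and $\psi=\phi+a$. The latter ranges over $\Psi=I\cap\C[x,y]_{\le n}$. Modulo $Q'$, the map $\Theta$ is the affine-linear map
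\begin{equation}\label{eq:psi}
\Psi\to I/J,\qquad\psi\mapsto z-\psi .
\end{equation}
If $q\notin\Quot^\circ(B,n)$, then $\Theta$ has no zero.

Suppose that $J$ contains $z-\psi_0$ with $\psi_0\in\C[x,y]$. Then $I/J$ is a quotient of $I/(z-\psi_0)\simeq I\cap\C[x,y]$. As a $\C[x,y]$-module, it is therefore generated by $1$ if $I=A$, and by $x,y$ if $I=\m$. So \eqref{eq:psi} is surjective. For fixed $\psi$, the map $\Theta$ is affine-linear in $k$, with linear part $k\mapsto q(\tau_\phi k)$. The fact above, in the coordinates $x,y,z-\phi$, shows that this linear part maps onto $Q'$, since $n\le b$.

It follows that $\Theta$ is a submersion, and that $\Theta^{-1}(0)$ is an affine bundle over a nonempty affine space. By the Jacobian criterion, $W'\to\Quot(B,n)$ is smooth of relative dimension $\dim\Phi+\dim U-n$. Its image is $\Quot^\circ(B,n)$ and its nonempty fibers are irreducible. An open surjection with irreducible fibers induces a bijection on irreducible components.
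\end{proof}

\begin{lemma}\label{lem:adm}
In type I, the components of $\Quot^\circ(A^3,n)$ correspond to the components of $C_n$ that contain an admissible module.
\end{lemma}

\begin{proof}
Let $q_1,q_2,q_3\in Q$ be the images of the basis vectors. If $q\in\Quot^\circ(A^3,n)$, then $(z-\psi)q_3\in Aq_1+Aq_2$. As $z-\psi$ lies in no $\m_p^2$, the module $Q$ is admissible.

Conversely, let $Q$ be admissible. At each point $p$ of its support, choose three generators with a relation whose third coefficient is not in $\m_p^2$; take $q_3=0$ if two generators suffice. Summing over the support gives $q\colon A^3\to Q$ with $Q/(Aq_1+Aq_2)\simeq\Oo_Z$, where $Z$ is finite of embedding dimension at most $2$. After a general linear change of coordinates, $\C[x,y]\to\Oo_Z$ is onto, so $q\in\Quot^\circ(A^3,n)$. Such a change preserves each component of $C_n$, because $\GL_3$ is connected.
\end{proof}

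\subsection{Quotients of \texorpdfstring{$F\oplus A$}{F+A}}

In type II the module $B$ needs four generators at the origin, which calls for a further estimate. Let $N_n^r\subset C_n$ be the set of modules supported at the origin with $\dim Q/\m Q=r$.

\begin{lemma}\label{lem:nilp}
If $1\le n\le10$ and $1\le r\le4$, then $\dim N_n^r\le n^2+2n-1-r$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n\ge2$, translation embeds $N_n^r\times\A^3$ in a proper closed subset of the irreducible variety $C_n$. So $\dim N_n^r\le n^2+2n-4$, which settles $r\le3$.

Let $r=4$, and put $Q'=\m Q$ and $m=\dim Q'=n-4\le6$. Let $X,Y,Z$ be the three operators on $Q'$, and let $\rho$ be the maximal rank of their linear combinations. The subspace $Q'$ depends on $4m$ parameters. For each of four vectors completing a basis, its images $u_1,u_2,u_3\in Q'$ satisfy $Xu_2=Yu_1$ and $Xu_3=Zu_1$. In coordinates where $X$ has rank $\rho$, these are at least $2\rho$ independent conditions.

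The corresponding part of $N_n^4$ thus has dimension at most $4m+D+4(3m-2\rho)$, where $D$ is the dimension of the set of nilpotent commuting triples of size $m$ and maximal rank $\rho$. It suffices to prove
\[
D\le m^2-6m+19+8\rho .
\]
This is trivial if $\rho=0$, and it follows from Theorem \ref{thm:sivic} if $\rho\ge m-3$. Two cases remain.

If $\rho=1$ and $m\in\{5,6\}$, the three operators have their images in a common line or vanish on a common hyperplane. Being nilpotent, they depend on at most $4(m-1)$ parameters, which is enough.

If $\rho=2$ and $m=6$, we need $D\le35$. Suppose first that every linear combination has square zero, so that all products of two of the operators vanish. The triple is then given by a subspace $S$ of some dimension $k$ and three maps $Q'/S\to S$. These data form an irreducible family of dimension $4k(6-k)$. This is at most $32$ unless $k=3$. For $k=3$ it is $36$, but the general member has $\rho=3$.

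Otherwise, a general combination has Jordan type $(3,1,1,1)$. By $\GL_3$-invariance, it is enough to count the triples in which $X$ has this type. The orbit and the centralizer of $X$ both have dimension $18$. Since $X+\epsilon Y$ has rank at most $2$ for all $\epsilon$, we have $Y(\ker X)\subset\operatorname{im}X$. This imposes $9$ linear conditions on the centralizer, and nilpotency imposes one more. The same holds for $Z$, so the count is at most $18+8+8=34$.
\end{proof}

The next proof describes a Quot scheme as a zero locus, as is done for $F$ in \cite{ABJR}.

\begin{proposition}\label{prop:FA}
For $n\le10$, the scheme $\Quot(F\oplus A,n)$ is irreducible.
\end{proposition}

\begin{proof}
We have $F\oplus A=A^4/A(x,y,z,0)$. So the scheme is the zero locus of a section of a rank $n$ bundle on $\Quot(A^4,n)$, which is irreducible of dimension $6n$. Each of its components therefore has dimension at least $5n$. Away from the origin, $F\oplus A$ is locally free of rank $3$. By Theorem \ref{thm:sivic}, the quotients supported there form an irreducible open set of dimension $5n$.

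Splitting a quotient according to its support, we are reduced to showing that, for $1\le n\le10$, the quotients supported at the origin form a set of dimension less than $5n$.

Put $\Lambda=(\m/\m^{n+1})^{4}$. Consider the pairs $(\alpha,q)\in\Lambda\times\Quot(A^4,n)$ such that $q(\alpha)=0$ and the quotient $Q$ lies in $N_n^r$; here $r\le4$. Since $q$ maps $\Lambda$ onto $\m Q$, Lemma \ref{lem:nilp} bounds the dimension of this set by
\[
(\dim N_n^r+4n-n^2)+\dim\Lambda-(n-r)\le\dim\Lambda+5n-1 .
\]
A general $\alpha\in\Lambda$ is carried to $(x,y,z,0)$ by an element of $\GL_4(A/\m^{n+1})$. So the fiber over $(x,y,z,0)$ is isomorphic to the general fiber, and has dimension at most $5n-1$.
\end{proof}

\subsection{Large families of quotients}

The following count is a version for modules of those made for ideals in \cite{Ia,GGGL,Si26}.

\begin{lemma}\label{lem:count}
Let $P=P_0\supset P_1\supset\cdots$ be a filtered $A$-module with $\m P_i\subset P_{i+1}$. Suppose that the numbers $n_i=\dim P_i/P_{i+1}$ are finite, with $n_3\ge11$ and $n_4\ge2$. Then the quotients of $P$ of length $n_0+n_1+n_2+13$ supported at the origin form a set of dimension at least $2(n_4-2)+7(n_3-11)$.
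\end{lemma}

\begin{proof}
Choose $S_4\subset P_4/P_5$ of codimension $2$, with $2(n_4-2)$ parameters. The elements of $P_3/P_4$ that $x,y,z$ all send into $S_4$ form a subspace of codimension at most $6$. Inside it choose $S_3$ of dimension $n_3-11$, with at least $5(n_3-11)$ parameters. Finally, lift $S_3$ to $(P_3/P_5)/S_4$, with $2(n_3-11)$ parameters. The preimage of the lift in $P_3$ is a submodule of the required colength, and it determines all the choices.
\end{proof}

\section{Description of \texorpdfstring{$\M_s(-1,c)$}{Ms(-1,c)}}\label{sec:odd}

Let $X_{\rm I}\subset\M_s(-1,c)$ be the set of sheaves whose hull has defect zero.

\begin{proposition}\label{prop:XI}
Let $c\ge3$ and $1\le s\le c$. Then $X_{\rm I}$ is closed. Its components correspond bijectively to the components $\Gamma\subset C_s$ that contain an admissible module, and have dimension
\[
c^2+3c+1+(\dim\Gamma+3s-s^2)-s\ \ge\ c^2+3c+1-s .
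\]
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the relative Quot scheme of length $s$ quotients of the universal sheaf over $\M_0(-1,c)$. It is projective, and taking kernels defines a morphism $\mathcal Q\to\M_s(-1,c)$ with image $X_{\rm I}$. This morphism is injective, because an isomorphism of kernels extends to their hulls, which are simple. So $X_{\rm I}$ is closed and homeomorphic to $\mathcal Q$.

By Theorem \ref{thm:known}(b), $\mathcal Q$ is a $\GL_4$-homogeneous fiber bundle over the space of planes. The stabilizer of $V=\{z=0\}$ is connected, so the components of $\mathcal Q$ correspond to those of the fiber $\mathcal Q_V$. This stabilizer can move any finite set into the chart $w\ne0$. Hence the quotients supported in the chart form a dense open subset $\mathcal Q_V'\subset\mathcal Q_V$.

Now consider $W_s$ in type I. Translation in $z$ gives $W_s\simeq\A^1\times W^0$, where $W^0$ is defined by $a=0$. Its points are pairs $((f,g,z),q)$ with $\deg f,\deg g\le c$. Let $W^{\rm st}\subset W^0$ be the open set where $f|_V$ and $g|_V$ are independent.

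This open set is dense. Indeed, the characteristic polynomials $\chi_1(x)$ and $\chi_2(y)$ of $x$ and $y$ on $Q$ annihilate $Q$, and have degree $s\le c$. The line $((f+\epsilon\chi_1,g+\epsilon\chi_2,z),q)$ therefore lies in $W^0$, and its general point lies in $W^{\rm st}$.

The map $W^{\rm st}\to\mathcal Q_V'$ is a base change of the map that sends $(f,g)$ to the pencil $\langle f|_V,g|_V\rangle\in\Gr(2,H^0(\Oo_V(c)))$. So it is smooth and surjective, with irreducible fibers. The components of $\mathcal Q$ thus correspond to those of $W_s$, and dimensions are shifted by $\dim\M_0(-1,c)-\dim U$.

Proposition \ref{prop:bend} and Lemma \ref{lem:adm} now give the result. The term $\dim\Gamma+3s-s^2$ is the dimension of a component of $\Quot(A^3,s)$, so it is nonnegative.
\end{proof}

\subsection{Proof of the Main Theorem, item (a)}

If $s\le c-3$, Theorem \ref{thm:class} gives $\M_s(-1,c)=X_{\rm I}$, and Proposition \ref{prop:XI} applies.

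If $s=c-2$, the complement of $X_{\rm I}$ is the set $X_{\rm IV}$ of stable sheaves of type IV. It is open, nonempty and irreducible, so its closure is a component. It remains to see that this closure contains no component of $X_{\rm I}$, and we compare dimensions using Proposition \ref{prop:dim}.

For $c\ge5$, each component of $X_{\rm I}$ has dimension at least $c^2+2c+3$, while $\dim X_{\rm IV}=c^2+c+6$ is smaller. For $c=3,4$, the set $X_{\rm I}$ is irreducible of dimension $23,37$, while $\dim X_{\rm IV}=19,27$. \qed

\subsection{Proof of the Main Theorem, item (b)}

The general module of the principal component is admissible, and admissibility is an open condition. So $\nu(n)=1$ if and only if all admissible modules of length $n$ are smoothable. By Theorem \ref{thm:sivic}, this holds for $n\le10$.

Suppose that $\nu(36)=1$, and take $s=36\le c$. By Proposition \ref{prop:XI}, the scheme $\mathcal Q$ is irreducible of dimension $\dim\M_0(-1,c)+144$.

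Consider the pairs $(\G,p)$ with $\G\in\M_0(-1,c)$ and $p\in V$ such that all curves of the pencil are singular at $p$. They form a variety of dimension $\dim\M_0(-1,c)+2-6$. In affine coordinates centered at $p$, the sheaf $\G$ is given by
\[
P=A^3/A(f,g,z),\qquad f,g\in\m^2 .
\]
Filter $A^3$ by $\m^i\oplus\m^i\oplus\m^{i-1}$, with $\m^{-1}=A$, and give $P$ the quotient filtration. The relation has order exactly $2$, so
\[
n_i=2\binom{i+2}2+\binom{i+1}2-\binom i2,\qquad(n_0,\dots,n_4)=(2,7,14,23,34).
\]
By Lemma \ref{lem:count}, the quotients of $\G$ of length $36$ supported at $p$ depend on at least $64+84=148$ parameters. The quotients supported at a single point therefore form a proper closed subset of $\mathcal Q$ of dimension at least $\dim\M_0(-1,c)+144$. This is a contradiction. Hence there is an admissible non-smoothable module $Q_0$ of length $36$.

For $Q\in C_n$, let $\kappa(Q)$ be the largest number of support points of modules arbitrarily close to $Q$. It is the number of support points of the general module of some component through $Q$, and it equals $n$ exactly when $Q$ is smoothable. If $Q_1$ and $Q_2$ have disjoint supports, every module near $Q_1\oplus Q_2$ splits by support into modules near $Q_1$ and $Q_2$. Thus $\kappa(Q_1\oplus Q_2)=\kappa(Q_1)+\kappa(Q_2)$.

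Adding a disjoint reduced point therefore preserves both admissibility and non-smoothability. This proves that $\sigma$ exists and that $10\le\sigma\le35$.

Finally, for $0\le j\le\lfloor n/36\rfloor$, take the sum of $j$ translates of $Q_0$ and $n-36j$ reduced points, all with disjoint supports. These modules are admissible and have distinct values of $\kappa$. Hence $\nu(n)\ge1+\lfloor n/36\rfloor$. \qed

\subsection{Proof of the Main Theorem, item (c)}

The case $s=0$ is Theorem \ref{thm:known}(a). For $e=-1$ and $1\le s\le c-3$, items (a) and (b) show that the space is irreducible exactly when $s\le\sigma$. It then equals $\T_s(-1,c)$, which has the stated properties by Theorem \ref{thm:known}(c).

In all remaining cases there is a $\mu$-stable reflexive sheaf $\G$ with $c_1=e$, $c_2=c$ and defect $t$, where $1\le t\le s$. For $c\ge3$, Proposition \ref{prop:dim} provides one of type IV if $e=-1$, and of type III if $e=0$. For $c=2$, the construction in its proof gives $t=1$, starting from two skew lines if $e=-1$, and from a conic and a disjoint line if $e=0$.

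The kernel $\E$ of a map from $\G$ onto the structure sheaf of $s-t$ points is stable of defect $s$, and $\ell(\E)<s$. By semicontinuity, $\ell\ge s$ at every stable point of the component $\T_s(e,c)$. So $\E$ lies outside this component, and $\M_s(e,c)$ is reducible. \qed

\section{Description of \texorpdfstring{$\M_s(0,c)$}{Ms(0,c)}}\label{sec:even}

\subsection{Proof of the Main Theorem, item (d), for \texorpdfstring{$c\ge4$}{c>=4}}

Let $1\le s\le\min\{c-3,10\}$. Denote by $X_{\rm II}$, $X_{\rm III}$ and $X_{\rm IV}$ the sets of points of $\M_s(0,c)$ represented by a sheaf whose hull has the indicated type. The colengths of these sheaves in their hulls are $s$, $s-1$ and $0$, and $X_{\rm IV}$ occurs only if $s=c-3$. By Theorem \ref{thm:class}, the three sets cover the moduli space.

We claim that $X_{\rm II}$ and $X_{\rm III}$ are irreducible. Let $\E$ have a hull $\G$ of type II or III, and put $n=\ell(\E)$. Choose a plane at infinity that is different from $V$ and avoids $p$ and the support of $\G/\E$. Then choose coordinates with $p$ at the origin and $V=\{z=aw\}$. In this way $\E$ becomes the kernel attached to a point of $W_n$.

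The kernels form a flat family over $W_n$, since every $\alpha\in U$ is injective. So our set is the image of $\GL_4\times W_n^{\rm ss}$, where $W_n^{\rm ss}$ is the open set on which the kernel is semistable. The scheme $\Quot(B,n)$ is irreducible, by Proposition \ref{prop:FA} in type II and by Theorem \ref{thm:sivic} in type III. Hence $W_n$ is irreducible by Proposition \ref{prop:bend}; for $n=0$ it is just $U$. This proves the claim.

The closure of $X_{\rm II}$ is therefore $\T_s(0,c)$. A general member of $X_{\rm III}$ has a $\mu$-stable reflexive hull, and its quotient is supported at $s-1$ distinct points where the hull is locally free. Each point contributes $4$ parameters. Theorem \ref{thm:known} and Proposition \ref{prop:dim} give
\[
\dim X_{\rm II}=c^2+2c+5+4s,\qquad\dim X_{\rm III}=c^2+2c+1+4s .
\]
Thus $X_{\rm II}\not\subset\overline{X_{\rm III}}$ by dimension, and $X_{\rm III}\not\subset\overline{X_{\rm II}}$ by semicontinuity of $\ell$.

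If $s=c-3$, then $X_{\rm IV}$ is irreducible of dimension
\[
\max\{8c-3,c^2+11\}\le c^2+6c-11=\dim X_{\rm III}.
\]
Its sheaves have $H^1(\E(-1))=0$. This group is nonzero on $X_{\rm II}$, because $\ell>0$ there. It is nonzero on $X_{\rm III}$, because a hull of type III has $h^1(\G(-1))=h^1(\I_{p/V}(-c))=1$. So $X_{\rm IV}$ lies in neither of the other two closures, and by dimension its closure contains neither of them. \qed

\subsection{The space \texorpdfstring{$\M(0,3,6)$}{M(0,3,6)}}

Let $c=3$ and $s=1$. As $c$ is odd, every semistable sheaf is stable. Each component then has dimension at least $\dim\Ext^1(\E,\E)-\dim\Ext^2(\E,\E)=8c-3=21$. By Lemma \ref{lem:unsat}, \eqref{eq:serre} and Theorem \ref{thm:curves}(a), every hull has defect $0$ or $1$.

A hull of defect $0$ has a saturated section, whose curve lies in $H_1(4)$. By \eqref{eq:acm}, it is the cokernel of a map
\[
\beta\colon\Oo(-2)\oplus\Oo(-3)\to\mathcal V=\Oo(-1)^3\oplus\Oo(-2).
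\]
All entries of $\beta$ have nonnegative degree. So the pairs $(\beta,q)$, where $q$ is a length one quotient of $\mathcal V$ with $q\beta=0$, form a vector bundle over $\mathbb P(\mathcal V)$. The locus $\ell=1$ is the image of an open subset of this bundle. It is therefore irreducible, and equals $\T_1(0,3)$, of dimension $25$.

Now consider the open locus $\ell=0$. The sheaves without a saturated section depend on at most $15$ parameters, by Lemma \ref{lem:unsat}. The others give curves $Y$ with $(d,g)=(4,0)$. Those for which $Y$ contains a plane cubic are of type III, by Lemma \ref{lem:planar}, and depend on $20$ parameters. Neither family is large enough to be dense in a component.

By Theorem \ref{thm:curves}(c), the remaining curves lie in the irreducible $16$-dimensional family of specializations of rational quartics. Over this family, the spaces $H^1(\Oo_Y(-2))^*$ of extension classes have constant dimension $7$. So the locus $\ell=0$ is irreducible. A smooth rational quartic lies on exactly one quadric, so a general sheaf has $h^0(\G(1))=2$, and the dimension is $16+7-2=21$. This completes the proof of item (d). \qed

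\section{The case \texorpdfstring{$c_2=1$}{c2=1}}\label{sec:one}

For $c_2=1$, the maximal value of $c_3$ is $1$ if $e=-1$, and $0$ if $e=0$. The spaces $\M(-1,1,1-2s)$ with $s\le2$ are described in detail in \cite{ABJR}.

\begin{proposition}
The space $\M(-1,1,1-2s)$ is irreducible for $0\le s\le10$ and reducible for $s\ge39$. The space $\M(0,1,-2s)$ is reducible for all $s\ge1$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1(3)]{ABJR}, the first space is irreducible if and only if the scheme of length $s$ quotients of $\F_p$ is. The stabilizer of $p$ moves any finite set into the chart $w\ne0$, so $\Quot(F,s)$ is dense in this scheme.

For $s\le10$, the quotients of $F\oplus A$ that are already surjective on $F$ form an open set which maps onto $\Quot(F,s)$. Irreducibility follows from Proposition \ref{prop:FA}.

The $\m$-adic filtration of $F$ has $(n_0,\dots,n_4)=(3,8,15,24,35)$. So Lemma \ref{lem:count} gives a family of quotients of length $39$ and dimension at least $157$. For $s\ge39$, adding $s-39$ general points gives dimension at least $4s+1$. But the open set of quotients supported at $s$ distinct points other than the origin has dimension $4s$.

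For the last claim, let $\E$ be the kernel of a surjection $\Oo^2\to\Oo_L(s+1)$, where $L$ is a line. Its Chern classes are $(0,1,-2s)$. Every rank one subsheaf with $c_1=0$ lies in a copy of $\I_L$, so $\E$ is stable. Since $\ell(\E)=0<s$, it lies outside the T-component.
\end{proof}

Apart from the value of $\sigma$, we leave open the number of components of $\M_s(0,c)$ for $11\le s\le c-3$. Theorem \ref{thm:class} and Proposition \ref{prop:bend} still apply in that range. What is missing is a description of the components of $\Quot^\circ(F\oplus A,s)$, and of which of them give limits of sheaves in $X_{\rm III}$.

\end{document}
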